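\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spr}{/\!\!/}

\begin{document}

\title[An obstruction to relative Gelfand-Zeitlin systems]{Compact leaves, pentagons and an obstruction to relative Gelfand-Zeitlin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gelfand-Zeitlin system relative to a reductive subgroup $H\subset G$ is a complete commutative algebra of $H$-invariant polynomials on $\g^*$. Finding one is the classical missing label problem. We prove that no such system with isolated equilibria exists for five families of pairs. They include $\GL_a\otimes\GL_b\subset\GL_{ab}$ for $a\ge2$, $b\ge5$, and the permutation invariant coupling of five or more spins. There is no restriction on the degrees of the integrals. The proof attaches a binary form to each invariant Hamiltonian, and shows that the Hamiltonian is not rationally integrable when this form has distinct roots. The obstruction comes from ten compact leaves in compactified energy levels on a space of pentagons.
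\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Gelfand-Zeitlin system of Guillemin and Sternberg \cite{GS} and its multiplicative version \cite{FR} are built from the chain $U(1)\subset\dots\subset U(n)$. Alekseev and Meinrenken \cite{AM} identified the two systems by a Ginzburg-Weinstein diffeomorphism. Using Boalch's Stokes maps \cite{Boalch}, Xu \cite{Xu} wrote such a diffeomorphism as a product of linearizations relative to the successive subgroups. He also defined relative linearizations for arbitrary Levi subgroups.

The chain produces an integrable system because each of its steps is multiplicity free. For a general subgroup $H\subset G$ the reduced spaces have positive dimension, and further commuting $H$-invariant polynomials have to be found. This is the classical form of the missing label problem, see e.g. \cite{CLMZ}. Bolsinov and Jovanovi\'c \cite{BJ1,BJ2} conjectured that such polynomials always exist on the reduction at level zero, for compact connected $G$. Solutions are known in many cases. They include the argument shift systems \cite{MF} when $H$ is a maximal torus, the Gaudin systems when $H$ is a diagonal subgroup, and the systems of Panyushev and Yakimova \cite{PY} for symmetric pairs.

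In this paper we find an obstruction. All groups and polynomials are complex. Statements for compact groups and real polynomials follow by complexification.

\subsection*{Relative Gelfand-Zeitlin systems}
Let $H\subset G$ be reductive groups, and identify $\g^*$ with $\g$. By a \emph{Gelfand-Zeitlin system relative to $H$} we mean a graded subalgebra $A\subset\C[\g]^H$ which is a complete commutative family either on $\g$, as in the missing label problem, or on $\h^\perp$, as in \cite{BJ1}. Let $\mathcal N\subset\g$ be the nilpotent cone. The system acts by Hamiltonian derivations on the cone
\[X_0=(\mathcal N\cap\h^\perp)\spr H .\]
We say that it has \emph{isolated equilibria} if the vertex is the only common zero of these derivations. The usual Gelfand-Zeitlin system has this property. So do the argument shift systems on $\g$ and the $\mathfrak{sl}_2$ Gaudin systems. See Section \ref{sec:def} for details.

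We consider the following pairs.
\begin{enumerate}
\item[(a)] $G={\rm O}_n$ and $H$ is the group of signed permutation matrices, $n\ge5$.
\item[(b)] $G=\GL_n$ and $H$ is the normalizer of the diagonal torus, $n\ge5$.
\item[(c)] $G=\SL_2^n\rtimes S_n$ and $H=\SL_2\times S_n$, with $\SL_2$ embedded diagonally, $n\ge5$.
\item[(d)] $G=\GL_{ab}$ and $H=\GL_a\otimes\GL_b$, $a\ge2$, $b\ge5$.
\item[(e)] $G=\GL({\rm Sym}^l\C^k)$ and $H$ is the image of $\GL_k$, $k\ge7$, $l\ge2$.
\end{enumerate}
Case (c) is the problem of coupling $n$ angular momenta without singling out any of them, solved for three momenta in \cite{LL}. Cases (d) and (e) are the labelling problems for Kronecker and plethysm multiplicities. In these two cases both groups are connected.

\begin{thm}\label{thm:main}
For each of the pairs {\rm(a)--(e)}, every Gelfand-Zeitlin system relative to $H$ has a curve of equilibria on $X_0$. In particular, there is no such system with isolated equilibria.
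\end{thm}

The bound $n\ge5$ is sharp in (a), and for systems on $\h^\perp$ in (c).

\subsection*{A test for a single Hamiltonian}
For each of these pairs we construct in Section \ref{sec:pentagon} an explicit restriction map $f\mapsto a_f$. It takes an invariant polynomial, homogeneous of degree $k$, to a binary form of degree $2k$. Theorem \ref{thm:main} is a consequence of the following result, in which the other integrals may be arbitrary invariant rational functions.

\begin{thm}\label{thm:test}
Let $(G,H)$ be one of the pairs {\rm(a)--(e)}, and let $f\in\C[\g]^H$ be homogeneous of degree $k\ge1$. If $a_f$ has $2k$ distinct roots in $\mathbb P^1$, then $f$ belongs to no complete commutative family of rational functions, on $\g$ or on $\h^\perp$.
\end{thm}

For example, the Hamiltonian $\sum_{i<j}(\tr A_iA_j)^2$ of $n\ge5$ classical spins is not rationally integrable.

\subsection*{Compact leaves and isotropic trajectories}
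The proof has three steps. In Section \ref{sec:leaf} we study a homogeneous Hamiltonian which agrees to second order with its restriction to a symplectic plane $\Sigma$. If this restriction has distinct roots, the energy level has a partial compactification on which the flow defines a regular foliation with a compact leaf. This forces every rational first integral to be constant in the direction of $\Sigma$.

In Section \ref{sec:pentagon} we map a four dimensional space of pentagons into $X_0$. Up to a finite covering it is the quotient of $\C^4$ by a quaternionic reflection group. The group provides ten planes $\Sigma$, and no nonconstant function satisfies all ten conditions.

This space is far from a generic symplectic leaf, and the integrals may all vanish on it. Section \ref{sec:iso} removes this difficulty: if a Hamiltonian is rationally integrable, then the Zariski closure of \emph{every} trajectory is isotropic.

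\subsection*{Relation to other obstructions}
Testing integrability along an invariant plane goes back to Ziglin \cite{Ziglin} and Yoshida \cite{Yoshida}, and was extended to higher variational equations in \cite{MRS}. In our situation the normal variational equation is trivial, and its triviality is what produces the compact leaf. The vanishing of degrees on a compact leaf is the simplest instance of Bott's theorem \cite{Bott}. The reflection group is the group $P_2$ of Cohen \cite{Cohen}. The description of the pentagon cone as a finite quotient of $\C^4$ is due to Bellamy, Craw, Rayan, Schedler and Weiss \cite{BCRSW}; we rederive the part of it that we need.

\subsection*{Other related problems}
The conjecture of Bolsinov and Jovanovi\'c allows systems with non-isolated equilibria, and we do not decide it in that form. For the pair (c) such degenerate systems exist (Example \ref{ex:degenerate}), so Theorem \ref{thm:main} cannot be improved to non-existence in that case. We do not know whether they exist for the pairs (d) and (e). Example \ref{ex:ladder} shows the new phenomenon that appears at a multiple root.

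\section{Relative Gelfand-Zeitlin systems}\label{sec:def}

Let $\langle\, ,\rangle$ be a nondegenerate $G$-invariant symmetric form on $\g$. In the examples it is the trace form. Put $B_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle$. The symplectic form of an adjoint orbit $\cO$ is $\omega_\cO([\xi,x],[\eta,x])=B_x(\xi,\eta)$. The Hamiltonian vector field of $f\in\C[\g]$ is $X_f(x)=[\nabla f(x),x]$. If $f$ is $H$-invariant, its flow preserves the functions $\langle\zeta,x\rangle$ for $\zeta\in\h$.

Let $\m$ be either $\g$ or $\h^\perp$. The gradient of a function on $\m$ is defined modulo $\m^\perp$. If the function is $H$-invariant, its gradient lies in
\[[\h,x]^\perp=\{\xi\in\g\mid B_x(\xi,\h)=0\}.\]

\begin{defi}
A set of $H$-invariant rational functions on $\m$ is a \emph{complete commutative family} if, at a generic $x\in\m$, their gradients and $\m^\perp$ span a maximal $B_x$-isotropic subspace of $[\h,x]^\perp$. A polynomial $f\in\C[\g]^H$ is \emph{integrable} if its restriction to $\g$ or to $\h^\perp$ belongs to such a family.
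\end{defi}

Thus the functions Poisson commute, and they form an integrable system on the generic reduced space. Recall that the \emph{null cone} of $H$ is the common zero set of the invariants of positive degree. It is the preimage of the vertex of $\g\spr H$.

\begin{defi}
A point $x\in\mathcal N\cap\h^\perp$, and its image in $X_0$, is an \emph{equilibrium} of a graded subalgebra $A\subset\C[\g]^H$ if $\{f,g\}(x)=0$ for all $f\in A$ and $g\in\C[\g]^H$. The algebra $A$ has \emph{isolated equilibria} if all equilibria lie in the null cone.
\end{defi}

The set of equilibria is a cone. Hence a single equilibrium outside the null cone gives a curve of equilibria in $X_0$.

\begin{ex}
Let $H=1$. The Gelfand-Zeitlin system and the argument shift systems with regular semisimple shift contain the linear functions given by a Cartan subalgebra. An equilibrium commutes with this subalgebra and is nilpotent, so it is zero.
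\end{ex}

\begin{ex}
Let $H=\SL_2\subset\SL_2^n$. Consider the Gaudin Hamiltonians
\[H_i=\sum_{j\ne i}\frac{\tr A_iA_j}{z_i-z_j}\]
for distinct numbers $z_i$. Suppose that $(A_1,\dots,A_n)$ is an equilibrium outside the null cone. The $A_j$ are then nilpotent, add up to zero, and are not all proportional. Hence at least four of them are nonzero.

The orbit of this point is closed and has stabilizer $\pm1$, so the flow of each $H_i$ is tangent to the orbit. Take $A_i\ne0$ and put $t_j=(z_i-z_j)^{-1}$. Then there is $\xi\in\mathfrak{sl}_2$ with $[t_jA_i-\xi,A_j]=0$ for all $j\ne i$. So $tA_i-\xi$ is nilpotent for three values of $t$, which forces $\xi=cA_i$. Therefore all $A_j$, except at most one, are proportional to $A_i$. Since their sum is zero, there is no exception. This contradiction shows that the Gaudin system has isolated equilibria.
\end{ex}

\section{Compact leaves and first integrals}\label{sec:leaf}

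Let $V=\Sigma\oplus U$ be an orthogonal sum of symplectic vector spaces, with $\dim\Sigma=2$. We use Darboux coordinates $(u,v)$ on $\Sigma$ and linear coordinates $x=(x_i)$ on $U$.

\begin{thm}\label{thm:leaf}
Let $F\in\C[V]$ be homogeneous of degree $d\ge3$. Suppose that
\[F=a(u,v)+(\text{terms of order at least $3$ in $x$}),\]
and that $a$ has $d$ distinct roots. Let $Y=\{F=1\}$.
\begin{enumerate}
\item No irreducible hypersurface in $Y$ which is invariant under the Hamiltonian flow of $F$ dominates $U$.
\item Every rational first integral of the flow on $Y$ is constant along the generic fibre of the projection $Y\to U$.
\end{enumerate}
\end{thm}

\begin{proof}
The variety $Y$ is smooth by Euler's identity. It is irreducible, since $a-1$ is an irreducible polynomial of the same degree as $F-1$. We compactify the fibres of $Y\to U$ by setting
\[\overline Y=\{(x,[u:v:w])\in U\times\mathbb P^2\mid F(wx,u,v)=w^d\}.\]
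The fibre over $0$ is the smooth plane curve $C=\{a(u,v)=w^d\}$. Thus $\overline Y$ is a smooth proper family of curves over a small ball $B\subset U$ around $0$.

We first show that the flow defines a foliation without singularities near $C$, and that $C$ is a leaf. The Hamiltonian vector field is
\[X_F=(F_v\partial_u-F_u\partial_v)+\sum_i\xi_i\,\partial_{x_i},\]
where the $\xi_i$ are linear combinations of the derivatives $\partial F/\partial x_j$. Each of the two summands is tangent to $Y$. By hypothesis, $\xi_i$ vanishes at $x=0$ and has degree at most $d-3$ in $(u,v)$. At the finite points of $C$ the field $X_F$ is therefore nonzero and tangent to $C$.

We may assume that $u\ne0$ at the points of $C$ at infinity. Near such a point put $u=1/\sigma$ and $v=\tau/\sigma$. The equation of $\overline Y$ becomes
\[E(x,\sigma,\tau):=F(\sigma x,1,\tau)-\sigma^d=0 .\]
At the point in question $E_\tau\ne0$, because the root of $a$ is simple. We have $E_\tau=\sigma^{d-1}F_v$, so $X_F(\sigma)=-\sigma^2F_v=-\sigma^{3-d}E_\tau$. The $\tau$-component of $X_F$ is determined by the tangency of the first summand. This gives
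\[\sigma^{d-3}X_F=-E_\tau\,\partial_\sigma+E_\sigma\,\partial_\tau+\sum_i\sigma^{d-3}\xi_i\,\partial_{x_i}.\]
The functions $\sigma^{d-3}\xi_i$ are holomorphic and vanish at $x=0$. So this vector field is holomorphic, nonzero, and tangent to $C$, as required.

Now let $D\subset Y$ be an invariant irreducible hypersurface, with closure $\overline D\subset\overline Y$. Cover $C$ by flow boxes of the foliation. In each box $\overline D$ is a union of plaques. It therefore has a reduced equation $h_\alpha=0$ which depends only on the transversal coordinates. The quotients $h_\alpha/h_\beta$ are nowhere vanishing holomorphic functions which are constant along plaques. Hence their restrictions to $C$ are locally constant, whether or not $\overline D$ contains $C$.

It follows that the line bundle of the divisor $\overline D$ has degree $0$ on $C$. It then has degree $0$ on every fibre over $B$. So each of these fibres is either contained in $\overline D$ or disjoint from it. The generic fibre is not contained in $\overline D$, and hence does not meet it. This proves (1).

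Let $g$ be a rational first integral. If $g$ were not constant on the generic fibre, the map $(x,g):Y\dashrightarrow U\times\C$ would be dominant. A component of a generic level of $g$ would then dominate $U$, contrary to (1).
\end{proof}

\begin{ex}\label{ex:ladder}
The hypothesis on the roots cannot be dropped. Let $U=\C^2$ have Darboux coordinates $(x,y)$, put $s=xy$ and $z=uv$, and take
\[F=u(s^2-z^2)=-u^3v^2+ux^2y^2 .\]
Then $\{F,s\}=0$, $\{F,z\}=F$ and $\{F,x\}=-2usx$. It follows that $x(s+z)/(s-z)$ is a first integral. It is not constant on the fibres of $Y\to U$.
\end{ex}

\section{Pentagons and a quaternionic reflection group}\label{sec:pentagon}

\subsection{Ten planes}
From now on $V=\C^4$ is the spin representation of ${\rm Spin}_5=\Sp(V)$. The vector representation $\C^5$ is a complement in $\wedge^2V$ to the Poisson bivector $\pi$. A unit vector $e\in\C^5$ acts on $V$ by Clifford multiplication as a symplectic involution. Its fixed space is a symplectic plane $\Sigma_e$, and $\Sigma_{-e}=\Sigma_e^\perp$.

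Let $e_1,\dots,e_5$ be the standard basis. Let $\Gamma\subset\Sp(V)$ be the preimage of the group of signed permutation matrices which have determinant $1$ and an even underlying permutation. It has order $1920$, and it permutes transitively the ten planes $\Sigma_e$, $e=\pm e_i$. We write $\Sigma=\Sigma_{e_5}$.

\begin{lem}\label{lem:planes}
\begin{enumerate}
\item For each of the ten planes, $\Gamma$ contains a quaternion group $Q_8$ which fixes the plane pointwise and acts irreducibly on its orthogonal complement.
\item No two dimensional subspace of $V$ has a nonzero intersection with all ten planes.
\end{enumerate}
\end{lem}

\begin{proof}
The stabilizer of $e_5$ is ${\rm Spin}_4=\SL(\Sigma)\times\SL(\Sigma^\perp)$. Identify $e_5^\perp$ with the complexified quaternions, with basis $1,i,j,k$. The two factors then act by left and right multiplications. Multiplication by $i$, $j$ or $k$ on either side is a double transposition of the basis with two changes of sign. Hence $Q_8\times Q_8\subset\Gamma$, which proves (1).

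Let $\pi_e\in\wedge^2\Sigma_e$ be the Poisson bivector of $\Sigma_e$. Then $\pi_e+\pi_{-e}=\pi$, and $\pi_e-\pi_{-e}$ is a nonzero multiple of $e\in\C^5\subset\wedge^2V$. So the ten bivectors $\pi_e$ span $\wedge^2V$. The bivector $\ell$ of a subspace meeting all ten planes satisfies $\ell\wedge\pi_e=0$ for every $e$. Thus $\ell=0$, which is impossible.
\end{proof}

We use the following result of Bonnet \cite{Bonnet}. Consider an algebraic vector field on an irreducible complex affine variety. The Zariski closure of the trajectory through a very general point has codimension equal to the transcendence degree of the field of rational first integrals.

\begin{pro}\label{pro:dense}
Let $F\in\C[V]^\Gamma$ be homogeneous of degree $d>0$, and suppose that $F|_\Sigma$ has $d$ distinct roots. Then on each level $\{F=c\}$, $c\ne0$, the trajectory through a very general point is Zariski dense.
\end{pro}

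\begin{proof}
By homogeneity we may take $c=1$. The group $Q_8$ has no invariants of degree $1$, $2$ or $3$ on $\C^2$. By Lemma \ref{lem:planes}(1), $F$ agrees with $F|_{\Sigma_e}$ up to terms of order at least $4$ in $\Sigma_e^\perp$. The form $F|_{\Sigma_e}$ is itself invariant under a quaternion group, so $d\ge4$. Thus Theorem \ref{thm:leaf} applies to each of the ten planes.

Suppose that $g$ is a nonconstant rational first integral on $Y=\{F=1\}$. At a generic $y\in Y$, the kernel of $dg$ is a two dimensional subspace of $T_yY\subset V$. By Theorem \ref{thm:leaf}(2) it contains the line $T_yY\cap\Sigma_e$ for every $e$. This contradicts Lemma \ref{lem:planes}(2). So all rational first integrals on $Y$ are constant, and Bonnet's theorem applies.
\end{proof}

\subsection{The space of pentagons}
Let $\epsilon$ be the standard symplectic form on $\C^2$. Put
\[W=\Big\{(v_1,\dots,v_5)\in(\C^2)^5\ \Big|\ \sum_i v_i^2=0\in{\rm Sym}^2\C^2,\ \text{the $v_i$ span }\C^2\Big\}.\]
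The matrices $A_i=\epsilon(v_i,\cdot)\,v_i\in\mathfrak{sl}_2$ are nilpotent and add up to zero. They are the sides of a complex pentagon with all side lengths zero.

Equivalently, a point of $W$ is a basis of an isotropic plane in $\C^5$. So $W$ is smooth, irreducible and of dimension $7$, and ${\rm SO}_5\times\SL_2$ acts transitively on it. It lies in the zero level of the moment map of $\SL_2$ on $(\C^2)^5$. Let $\omega_W$ be the restriction of the symplectic form to $W$.

The moment map of ${\rm SO}_5$ is, up to a constant,
\[M:W\to\mathfrak{so}_5,\qquad M_{ij}=\epsilon(v_i,v_j).\]
It identifies $W/\SL_2$ with the minimal nilpotent orbit $\cO_{\min}$. Under $\mathfrak{so}_5\cong{\rm Sym}^2V$, the map $y\mapsto y^2$ identifies $(V\setminus0)/\pm1$ with the same orbit. The form of $\cO_{\min}$ pulls back to nonzero constant multiples of $\omega_W$ and of the symplectic form of $V$. We write
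\[p:W\to(V\setminus0)/\pm1\]
for the resulting quotient map. Signed permutations of the $v_i$ act on $M$ by conjugation. Let $W^\circ\subset W$ be the dense open set where $M_{ij}\ne0$ for all $i\ne j$.

\begin{pro}\label{pro:iota}
For each of the pairs {\rm(a)--(e)} there is a homogeneous quadratic map $\iota:W\to\mathcal N\cap\h^\perp$ with the following properties, for all $f\in\C[\g]^H$.
\begin{enumerate}
\item The function $f\circ\iota$ is invariant under $\SL_2$ and under signed permutations.
\item The set $\iota(W^\circ)$ lies in one adjoint orbit $\cO$, and $\iota^*\omega_\cO$ is a nonzero constant multiple of $\omega_W$.
\item For $w\in W^\circ$ and $x=\iota(w)$, we have $X_f(x)\in\iota_*T_wW+[\h,x]$.
\item No point of $\iota(W)$ lies in the null cone of $H$.
\end{enumerate}
\end{pro}

\begin{proof}
In each case we choose a subgroup $S\subset H$ and an ideal $\s$ of the fixed subalgebra $\g^S$ which contains the image of $\iota$. For $x\in\s$ the gradient $\nabla f(x)$ is fixed by $S$. Hence $X_f(x)\in[\s,x]$.

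\emph{Cases {\rm(a)} and {\rm(b)}.} Let $S$ be the group of diagonal matrices in $H$ whose first five entries are $1$. Take $\s=\mathfrak{so}_5$ in case (a) and $\s=\mathfrak{gl}_5$ in case (b), and put $\iota=M$. This matrix has square zero and zero diagonal. Properties (1) and (2) follow from the description of $M$ above.

In case (a), $[\s,x]=\iota_*T_wW$, which gives (3). In case (b), the matrix $x$ has rank $2$, so $[\s,x]$ has dimension $12$. If $\mathfrak t\subset\mathfrak{gl}_5$ is the diagonal subalgebra, then $[\mathfrak t,x]$ has dimension $4$ for $w\in W^\circ$. Its symplectic orthogonal in $[\s,x]$ has dimension $8$ and contains $X_f(x)$. This orthogonal also contains the isotropic space $[\mathfrak t,x]$ and the four dimensional symplectic space $\iota_*T_wW$, so it is their sum. This proves (3).

Property (4) holds because the identity component of $H$ preserves the products $x_{ij}x_{ji}$. On $\iota(W)$ these are the $-M_{ij}^2$, which do not all vanish.

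\emph{Cases {\rm(c)}, {\rm(d)} and {\rm(e)}.} Here $\s\cong\mathfrak{sl}_2^5$ and $\iota=(A_1,\dots,A_5)$.

In case (c) take $S=1$, and let $\s$ be the sum of the first five factors.

In case (d) let $S$ be generated by the torus which rescales the last $a-2$ coordinates of $\C^a$ and by the diagonal torus of $\GL_b$. Let $E_i$ be the tensor product of $\C^2\subset\C^a$ with the $i$-th coordinate line of $\C^b$, for $1\le i\le5$.

In case (e) let $t_1,\dots,t_k$ be the basis of $\C^k$, and let $S$ be the image of the torus which rescales $t_3,\dots,t_k$. Let $E_i$ be spanned by $t_1t_{i+2}^{\,l-1}$ and $t_2t_{i+2}^{\,l-1}$, for $1\le i\le5$.

In both (d) and (e), the $E_i\cong\C^2$ are five distinct full weight spaces of $S$. Thus $\s=\bigoplus\mathfrak{sl}(E_i)$ is an ideal of $\g^S$. The centralizer of $S$ in $H$ is generated by $S$, the scalars and a copy of $\SL_2$. This copy acts on every $E_i$ by the standard representation. The element $\iota(w)$ is fixed by $S$, so it is orthogonal to the nonzero weight spaces of $S$ in $\h$. It is orthogonal to $\h^S$ because $\tr A_i=0$ and $\sum A_i=0$. Hence $\iota(w)\in\h^\perp$.

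In all three cases $H$ contains elements which act on $\s$ by simultaneous conjugation, and elements which permute the five summands. Also $A_i$ does not change when $v_i$ changes sign. This gives (1).

Up to a constant factor, the map $v_i\mapsto A_i$ is a symplectic double covering of the regular nilpotent orbit of $\mathfrak{sl}_2$. This gives (2).

For $w\in W^\circ$, the space $[\s,x]$ has dimension $10$, and the orbit of the diagonal $\SL_2$ has dimension $3$. The symplectic orthogonal of this orbit has dimension $7$, so it equals $\iota_*T_wW$. It contains $X_f(x)$, which gives (3).

Finally, the $\SL_2$-invariants $\tr A_iA_j=-M_{ij}^2$ do not all vanish. This proves (4) in case (c). By a theorem of Luna \cite{Luna}, the map $\g^S\spr N_H(S)\to\g\spr H$ is finite. Since $S$ is a torus, $N_H(S)$ is a finite extension of the centralizer. So (4) follows in cases (d) and (e) as well.
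\end{proof}

\subsection{The binary form of a Hamiltonian}
Let $f\in\C[\g]^H$. By property (1), $f\circ\iota$ is the pullback under $p$ of a $\Gamma$-invariant regular function on $V\setminus0$. This function extends to a polynomial $r(f)\in\C[V]^\Gamma$. We define
\[a_f=r(f)|_\Sigma .\]
If $f$ is homogeneous of degree $k$, then $r(f)$ and $a_f$ are homogeneous of degree $2k$. They depend only on the restriction of $f$ to $\h^\perp$.

By property (3), on a dense open subset of $W^\circ$ we can choose a regular vector field $\eta$ and a regular function $\zeta$ with values in $\h$ such that
\begin{equation}\label{eq:lift}
X_f(\iota(w))=\iota_*\eta(w)+[\zeta(w),\iota(w)] .
\end{equation}

\begin{lem}\label{lem:poisson}
There is a constant $c\ne0$ such that $p_*\eta=c\,X_{r(f)}$, and such that $r(\{f,g\})=c\,\{r(f),r(g)\}$ for all $f,g\in\C[\g]^H$.
\end{lem}

\begin{proof}
The space $[\h,x]$ is $\omega_\cO$-orthogonal to every vector in $T_x\cO\cap\h^\perp$. Pairing \eqref{eq:lift} with $\iota_*t$, for $t\in T_wW$, gives $(\iota^*\omega_\cO)(\eta,t)=d(f\circ\iota)(t)$. The first assertion now follows from property (2). The second follows by applying both sides of \eqref{eq:lift} to the invariant function $g$.
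\end{proof}

\section{Isotropic trajectories}\label{sec:iso}

We say that a $2$-form vanishes on a subvariety if its restriction to the smooth locus is zero. A trajectory of a vector field means a germ of a holomorphic solution. Its Zariski closure is irreducible.

\begin{lem}\label{lem:limit}
Let $P$ be a smooth irreducible variety with a regular $2$-form $\omega$ and a regular vector field $\xi$. Let $\Theta$ be a finite collection of rational first integrals of $\xi$. Suppose that $\omega$ vanishes on $\ker d\Theta$ at the generic point. Then $\omega$ vanishes on the Zariski closure of every trajectory of $\xi$.
\end{lem}

\begin{proof}
Let $P'\subset P$ be a dense open set on which $\Theta$ is regular and $\omega$ vanishes on $\ker d\Theta$. Fix $q_0\in P$. Choose a smooth irreducible curve $T$, a point $s_0\in T$ and a morphism $q:T\to P$, such that $q(s_0)=q_0$ and $q(T)$ meets $P'$. After shrinking $T$ we have a regular function $s$ on $T$ which is a local coordinate at $s_0$.

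Let $\varphi_t$ be the local flow of $\xi$. Let $Z\subset T\times P$ be the Zariski closure of the germ
\[(s,t)\mapsto\big(s,\varphi_t(q(s))\big)\qquad\text{at }(s_0,0).\]
The variety $Z$ is irreducible, dominates $T$ and meets $T\times P'$. The identity $\Theta(q')=\Theta(q(s))$ holds at the generic point $(s,q')$ of $Z$. Hence $\omega$ vanishes on the generic fibre of $Z\to T$. In other words, $\omega\wedge ds=0$ on the smooth locus of $Z$.

Choose a resolution $\widetilde Z\to Z$ such that the irreducible components of the fibre over $s_0$ are smooth. The pullback of $\omega$ is regular on $\widetilde Z$, and it satisfies $\omega\wedge ds=0$ there. Near a general point of a component $D$ we have $s-s(s_0)=\sigma^j$, where $\sigma$ is a local equation of $D$. Thus $\omega\wedge d\sigma=0$, and so $\omega|_D=0$.

The Zariski closure of the trajectory through $q_0$ lies in the fibre of $Z$ over $s_0$. It is therefore dominated by a subvariety of one of the components $D$, and $\omega$ vanishes on it.
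\end{proof}

\begin{thm}\label{thm:iso}
Let $H\subset G$ be any reductive groups, and let $f\in\C[\g]^H$ be integrable. Let $x\in\h^\perp$, with adjoint orbit $\cO$. Then the Zariski closure in $\cO$ of the trajectory of $f$ through $x$ is isotropic.
\end{thm}

\begin{proof}
Let $f$ belong to a complete commutative family on $\m$. Choose members $f_1,\dots,f_N$ whose gradients span, with $\m^\perp$, a maximal isotropic subspace $L_x\subset[\h,x]^\perp$ at a generic $x\in\m$.

Let $G^\circ$ be the identity component of $G$. On $P=G^\circ\times\m$ consider the form $\omega=d\langle x,g^{-1}dg\rangle$ and the vector field
\[\dot g=-g\,\nabla f(x),\qquad\dot x=[\nabla f(x),x].\]
The following functions are first integrals of this field:
\[\Theta=\big(\Ad_gx,\ \langle\h,x\rangle,\ f_1(x),\dots,f_N(x)\big).\]
On a level set of $\Ad_gx$, the form $\omega$ is, up to sign, the pullback of the symplectic form of the orbit under $(g,x)\mapsto x$.

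Consider a vector in $\ker d\Theta$ at a generic point. Its $x$-component has the form $[\xi,x]$, with $B_x(\xi,\h)=0$ and $B_x(\xi,L_x)=0$. By the maximality of $L_x$ we get $\xi\in L_x$. Since $L_x$ is isotropic, $\omega$ vanishes on $\ker d\Theta$.

Now take any $x\in\h^\perp\subset\m$. By Lemma \ref{lem:limit}, $\omega$ vanishes on the Zariski closure of the trajectory through $(1,x)$. This closure lies in a level set of $\Ad_gx$. It dominates the Zariski closure in $\cO$ of the trajectory through $x$, which is therefore isotropic.
\end{proof}

\section{Proofs of the main theorems and examples}

\subsection{Proof of Theorem \ref{thm:test}}
Suppose that $f$ is integrable and that $a_f$ has $2k$ distinct roots. Let $\eta$ and $\zeta$ be as in \eqref{eq:lift}. By Proposition \ref{pro:dense}, the points of $V$ whose trajectory under $r(f)$ has a three dimensional Zariski closure form a Zariski dense set. So we can choose a point $w_0$ in the domain of $\eta$ and $\zeta$ which lies over one of them.

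Let $(h(t),w(t))$ be the solution in $H^\circ\times W$ of
\[\dot w=\eta(w),\qquad\dot h=h\,\zeta(w),\qquad(h(0),w(0))=(1,w_0).\]
Let $Z$ be its Zariski closure in $H^\circ\times W^\circ$. Consider the map
\[\phi:H^\circ\times W^\circ\to\cO,\qquad\phi(h,w)=\Ad_h\iota(w).\]
By \eqref{eq:lift} and the invariance of $f$, the curve $\phi(h(t),w(t))$ is a trajectory of $f$ in $\cO\cap\h^\perp$. The variety $Z$ dominates the Zariski closure of this trajectory. So Theorem \ref{thm:iso} shows that $\phi^*\omega_\cO$ vanishes on $Z$.

The image of $\phi$ lies in $\h^\perp$, so the directions along $H^\circ$ are in the kernel of $\phi^*\omega_\cO$. By Proposition \ref{pro:iota}(2), $\phi^*\omega_\cO$ is then a nonzero multiple of the pullback under $(h,w)\mapsto p(w)$ of the symplectic form of $(V\setminus0)/\pm1$. Hence the image of $Z$ in this four dimensional manifold is isotropic, and has dimension at most $2$.

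On the other hand, by Lemma \ref{lem:poisson} this image contains the trajectory of $r(f)$ through $p(w_0)$. The Zariski closure of that trajectory has dimension $3$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $A$ be a Gelfand-Zeitlin system relative to $H$. Every element of $A$ is integrable. By Theorem \ref{thm:test}, for each homogeneous $f\in A$ of positive degree, the form $a_f$ is zero or has a multiple root.

By Lemma \ref{lem:poisson}, the polynomials $r(f)$, $f\in A$, Poisson commute. By Lemma \ref{lem:planes}(1), their differentials at points of $\Sigma$ vanish on $\Sigma^\perp$. So the forms $a_f$ Poisson commute on $\Sigma$.

Two binary forms of positive degree with zero Jacobian are, up to scalars, powers of one form. Thus the nonzero $a_f$ of positive degree are multiples of powers of a single form $b$. If $b$ has a multiple root, let $y\in\Sigma\setminus0$ represent it. If not, every exponent that occurs is at least $2$, and we let $y$ represent any root of $b$. If all $a_f$ of positive degree are zero, let $y$ be any nonzero point of $\Sigma$.

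In each case $da_f(y)=0$, and hence $d\,r(f)(y)=0$, for all $f\in A$. Choose $w\in W$ with $p(w)=\pm y$. By Lemma \ref{lem:poisson}, for every $g\in\C[\g]^H$ we have
\[\{f,g\}(\iota(w))=c\,\{r(f),r(g)\}(y)=0 .\]
So $\iota(w)$ is an equilibrium. By Proposition \ref{pro:iota}(4) it is not in the null cone. Its multiples therefore give a curve of equilibria in $X_0$. \qed

\subsection{Examples}

\begin{ex}\label{ex:quartic}
For $y\in\Sigma$, the matrix $M=y^2$ lies in one of the two simple summands of $\mathfrak{so}_4$. So $M_{i5}=0$. Up to sign, the other six entries above the diagonal are three numbers $s_1,s_2,s_3$, each taken twice, with $s_1^2+s_2^2+s_3^2=0$. In suitable coordinates
\[(s_1,s_2,s_3)=(u^2+v^2,\ i(u^2-v^2),\ 2iuv).\]
Hence
\[\sum_{i<j}M_{ij}^4=4\,(u^8+14u^4v^4+v^8),\]
and this form has distinct roots. It follows that the Hamiltonians
\[\sum_{i<j}x_{ij}^4,\qquad\sum_{i<j}(x_{ij}x_{ji})^2,\qquad\sum_{i<j}(\tr A_iA_j)^2\]
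are not integrable, in cases (a), (b) and (c) respectively.
\end{ex}

\begin{rmk}
The bound $n\ge5$ is sharp in (a), and on $\h^\perp$ in (c).

For $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, let $\varphi_1$ and $\varphi_2$ be the polynomial $s_1^4+s_2^4+s_3^4$ on the two summands. Take $\varphi_1+\varphi_2$, $\varphi_1\varphi_2$ and the $H$-invariant Casimir functions.

For four spins with sum zero, the generic reduced space has dimension two. Take $\sum_{i<j}(\tr A_iA_j)^2$ and the symmetric Casimir functions.

Both systems have isolated equilibria, because the form in Example \ref{ex:quartic} has distinct roots.
\end{rmk}

\begin{ex}\label{ex:degenerate}
In case (c), put $c_i=\tr A_i^2$. Since the $c_i$ are Casimir functions, they can be used as the parameters $z_i$ of the Gaudin system. The functions
\[\sum_ic_i^m,\qquad\sum_ic_i^mH_i=\sum_{i<j}\frac{c_i^m-c_j^m}{c_i-c_j}\,\tr A_iA_j\qquad(m\ge1)\]
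are $H$-invariant polynomials. They generate a Gelfand-Zeitlin system relative to $H$, because the Gaudin system is complete whenever the $z_i$ are distinct. All of them vanish on $\mathcal N\cap\h^\perp$, so every point of $X_0$ is an equilibrium.
\end{ex}

\begin{rmk}
Transcendental constructions, such as the Stokes maps used in \cite{Xu}, do not avoid the obstruction. Consider a complete commutative family of $H$-invariant holomorphic germs at $0\in\m$. By Ziglin's lemma \cite{Ziglin}, independent germs admit equally many polynomial combinations whose lowest order terms are algebraically independent. So the lowest order terms of the algebra generated by the family form a complete commutative graded algebra, and Theorem \ref{thm:main} applies to it. Composition with a holomorphic map tangent to the identity does not change these terms.
\end{rmk}

\end{document}
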